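\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\small

\title{\bf Summing norms, quermassintegrals and quantitative versions of Helly's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We determine the loss in Helly's theorem for the diameter in every finite-dimensional normed space, when the number of sets is proportional to the dimension. If closed convex sets in an $n$-dimensional normed space $X$ intersect in a convex body $P$, and $0<\varepsilon\ls 1$, then some $\lceil (2+\varepsilon)n\rceil$ of them have an intersection of diameter at most
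\begin{equation*}C\varepsilon^{-2}\,\pi_1(X)\,\diam (P),\end{equation*}
where $\pi_1(X)$ is the $1$-summing norm of the identity of $X$. For every $X$ the factor $\pi_1(X)$ is necessary. We also find the optimal loss $(C\sqrt n)^j$ for the mean volume of $j$-dimensional projections, for each $1\ls j\ls n$. The upper bounds follow from one selection theorem, whose proof combines the $\ell_1$ sparsifiers of Reis and Rothvoss with an averaging argument for volumes of Minkowski differences of zonotopes.
\end{abstract}

\section{Introduction}

Helly's theorem decides whether finitely many convex sets in $\R^n$ have a common point by inspecting $n+1$ of them at a time. B\'ar\'any, Katchalski and Pach \cite{BKP} showed that $2n$ sets at a time also reveal the size of the intersection. In this article $\mathcal P=\{P_i:i\in I\}$ is always a family of closed convex sets in $\R^n$ whose intersection $P$ is a convex body. A \emph{selection of size $N$} is an intersection $P'$ of at most $N$ members of $\mathcal P$. Their result reads:

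\smallskip

{\sl There is a selection of size $2n$ with $|P'|\ls v_n|P|$, and there is one with $\diam (P')\ls d_n\diam (P)$, where $v_n$ and $d_n$ depend only on $n$.}

\smallskip

The facets of a cube show that $2n$ cannot be lowered. It was conjectured in \cite{BKP} that $v_n\ls n^{cn}$ and, for the Euclidean diameter, that $d_n\ls C\sqrt n$.

Nasz\'odi \cite{N} proved the first conjecture. Brazitikos \cite{Br1} obtained $v_n\ls (Cn)^{3n/2}$ and began the study of selections of size $O(n)$, for which he reached $(Cn)^n$. For such selections Friedland \cite{F} has recently proved the optimal bound $(C\sqrt n)^n$.

For the diameter, Brazitikos \cite{Br2} obtained the factor $Cn^{3/2}$ with $O(n)$ sets, and $C\sqrt n$ when all the sets are symmetric about the origin. With $2n$ sets, Ivanov and Nasz\'odi \cite{IN} proved $d_n\ls (2n)^3$, and Almendra-Hern\'andez, Ambrus and Kendall \cite{AAK} proved $d_n\ls 2n^2$. These estimates come from placing $P'$ inside a homothet of $P$ or $-P$, so they do not depend on the norm. Approximation by homothets is known to be much harder without symmetry, as Huang and Rudelson \cite{HR} have shown. The choice of norm was studied by Dillon and Sober\'on \cite{DS}, who proved that a Helly theorem with no loss in diameter exists exactly when the unit ball is a polytope.

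We identify the property of the norm that governs the loss. For a normed space $X=(\R^n,\|\cdot\|)$ and $N\gr 2n$, let $h(X,N)$ be the infimum of the numbers $\lambda$ such that every family $\mathcal P$ has a selection of size $N$ with $\diam_X(P')\ls\lambda\diam_X(P)$. The $1$-summing constant $\pi_1(X)$ is the least number for which
\begin{equation}\sum_{i}\|x_i\|\ls \pi_1(X)\max_{\varepsilon_i=\pm1}\Big\|\sum_i\varepsilon_ix_i\Big\|\end{equation}
holds for all finite sequences in $X$. Our main result is the following.

\begin{theorem}\label{th:norms}Let $X$ be a normed space of dimension $n\gr 2$.
\begin{enumerate}
\item[{\rm (i)}] For every integer $1\ls k\ls n$ we have $h(X,2n+k)\ls C(n/k)^2\,\pi_1(X)$.
\item[{\rm (ii)}] For every integer $N\gr 2n$ we have $h(X,N)\gr c\,(n/N)\,\pi_1(X)$.
\end{enumerate}
Here $C,c>0$ are absolute constants. In particular, for every $\alpha>2$,
\begin{equation}c(\alpha)\,\pi_1(X)\ls h(X,\lceil\alpha n\rceil)\ls C(\alpha)\,\pi_1(X).\end{equation}
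\end{theorem}

The constant $\pi_1(X)$ lies between $\sqrt n$ and $n$. For the classical spaces the theorem gives
\begin{equation}\label{eq:lp}h(\ell_p^n,3n)\simeq \sqrt n\quad (1\ls p\ls 2),\qquad h(\ell_p^n,3n)\simeq n^{1-\frac1p}\quad (2\ls p\ls\infty).\end{equation}
So the order $\sqrt n$ predicted in \cite{BKP} is correct for the Euclidean norm once $(2+\varepsilon)n$ sets are allowed. It is false for $\ell_p^n$ with $p>2$, for any number of sets proportional to $n$. Since symmetric families lose at most $C\sqrt n$ in every norm, the gap between the symmetric and the general problem is real.

Our second theorem links the volume problem to the diameter problem. Write
\begin{equation}Q_j(K)=\int_{G_{n,j}}\vol_j(K|F)\,dF\end{equation}
for the mean volume of the orthogonal projections of $K$ onto $j$-dimensional subspaces. Up to normalization these are the quermassintegrals of $K$. In particular $Q_1$ is the mean width, $Q_{n-1}$ is a multiple of the surface area, and $Q_n$ is the volume.

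\begin{theorem}\label{th:quermass}Let $1\ls j\ls n$ and $1\ls k\ls n$. Every family $\mathcal P$ has a selection $P'$ of size $2n+k$ that is contained in an ellipsoid $\mathcal E$ with
\begin{equation}Q_j(P')\ls\max_{F\in G_{n,j}}\vol_j(\mathcal E|F)\ls\big(C(n/k)^2\sqrt n\,\big)^j\,Q_j(P),\end{equation}
where $C>0$ is an absolute constant.
\end{theorem}

For every $j$, the order $(\sqrt n)^j$ is optimal for selections of size $O(n)$; see Remark \ref{rem:sharp}. The case $j=1$ bounds the Euclidean diameter of $P'$ by the mean width of $P$. The case $j=n$ gives the optimal volume bound even for the L\"owner ellipsoid of $P'$.

Both upper bounds are consequences of the next statement. In it, $h_P$ is the support function of $P$.

\begin{theorem}\label{th:master}Let $\mu$ be a finite Borel measure on $\R^n$ with finite first moment and $\int\theta\,d\mu(\theta)=0$, and let $1\ls k\ls n$. Every family $\mathcal P$ has a selection $P'$ of size $2n+k$ such that
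\begin{equation}\int|\langle x-y,\theta\rangle|\,d\mu(\theta)\ls C(n/k)^2\int h_P(\theta)\,d\mu(\theta)\qquad\hbox{for all }x,y\in P',\end{equation}
where $C>0$ is an absolute constant.
\end{theorem}

We do not reach the endpoint $k=0$. In particular, the conjecture $d_n\ls C\sqrt n$ with exactly $2n$ sets is not proved here. We also make no claim that the factor $(n/k)^2$ is optimal.

We end the introduction with the ideas of the proofs and their sources. The proof of Theorem \ref{th:master} follows the scheme of \cite{Br1}: sparsify a system of facet normals, and then repair its barycenter with Carath\'eodory's theorem, a step that goes back to \cite{N}. The difference is that we sparsify a zonotope in place of John's decomposition of the identity. The theorem of Reis and Rothvoss \cite{RR} leaves $O(n)$ summands, and in Section 3 we reduce this number to $n+k$. There we use the volume of a Minkowski difference, which is the potential employed in \cite{RR}. It plays the role of the lower barrier of Batson, Spielman and Srivastava \cite{BSS}, and we average it over subsets as in volume sampling. Section 4 contains the proof of Theorem \ref{th:master}. In Section 5 we combine it with Pietsch's domination theorem and construct the examples for the lower bound. In Section 6 we apply it to a conditioned Gaussian measure.

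\section{Notation and background}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the Euclidean structure of $\R^n$. The Euclidean unit ball is $B_2^n$ and its volume is $\omega_n$. The uniform probability measure on a Euclidean sphere is $\sigma$, and $\gamma_n$ is the standard Gaussian measure. We use $|K|$ for volume when the dimension is clear, and we set $\vol_0=1$. The letters $C,c,C_0,c_1,\ldots$ stand for positive absolute constants, and $a\simeq b$ means $ca\ls b\ls Ca$. The facts on convex bodies below can be found in \cite{Sch} and \cite{AGM}.

Let $K$ be a convex body with surface area measure $S_K$. For $w\neq 0$,
\begin{equation}\label{eq:cauchy}n|K|=\int h_K\,dS_K,\qquad \int|\langle w,u\rangle|\,dS_K(u)=2\|w\|_2\vol_{n-1}(K|w^{\perp}).\end{equation}
The Minkowski difference of $K$ and $L$ is $K\ominus L=\{x:x+L\subseteq K\}$. Integration over lines parallel to $w$ gives
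\begin{equation}\label{eq:segments}|K+[-w,w]|=|K|+\int|\langle w,u\rangle|\,dS_K(u),\qquad |K\ominus[-w,w]|\gr|K|-\int|\langle w,u\rangle|\,dS_K(u).\end{equation}
For non-empty compact convex sets, $A+L\subseteq B+L$ implies $A\subseteq B$. We also use the Rogers--Shephard inequality $|K-K|\ls 4^n|K|$ and, for symmetric $K$, the Bourgain--Milman inequality
\begin{equation}\label{eq:BM}|K|\,|K^{\circ}|\gr c^n\omega_n^2.\end{equation}

Let $\mu$ be an even log-concave probability measure and let $q$ be a seminorm with $\int q\,d\mu>0$. Borell's lemma and a theorem of Lata\l a \cite{La} state that
\begin{equation}\label{eq:logconcave}\Big(\int q^2\,d\mu\Big)^{1/2}\ls C\int q\,d\mu,\qquad \mu\Big(q\ls\delta\int q\,d\mu\Big)\ls C\delta\quad(\delta>0).\end{equation}

By Pietsch's domination theorem (see \cite{TJ}), there is a probability measure $\mu$ on the dual unit ball $B_{X^*}$ such that
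\begin{equation}\label{eq:pietsch}\|x\|\ls\pi_1(X)\int|\langle x,\theta\rangle|\,d\mu(\theta)\qquad(x\in X).\end{equation}
We may take $\mu$ to be even. The estimates $\sqrt n\ls\pi_1(X)\ls n$ and $\pi_1(\ell_p^n)\simeq n^{\max\{1/2,\,1-1/p\}}$ are classical; see \cite{TJ}.

Finally, we need \cite[Theorem 1]{RR}, applied in dimension $n+1$ with $\varepsilon=1/2$.

\begin{theorem}[Reis--Rothvoss]\label{th:RR}For any $z_1,\ldots,z_M\in\R^{n+1}$ there are $d_1,\ldots,d_M\gr0$, at most $C_0n$ of them non-zero, such that
\begin{equation}\frac12\sum_{i=1}^M|\langle z_i,y\rangle|\ls\sum_{i=1}^Md_i|\langle z_i,y\rangle|\ls\frac32\sum_{i=1}^M|\langle z_i,y\rangle|\qquad(y\in\R^{n+1}).\end{equation}
\end{theorem}

\section{Zonotopes with few summands}

The number of summands in Theorem \ref{th:RR} is a large multiple of the dimension. We now bring it close to $n$. Reductions of this kind, for fixed $m/n$ and $k/n$, go back to Bourgain, Kalton and Tzafriri \cite{BKT} and were used by Johnson and Schechtman \cite{JS}. The direct argument below gives a polynomial bound.

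\begin{proposition}\label{prop:zonotope}Let $w_1,\ldots,w_m$ be non-zero vectors that span $\R^n$, and let $1\ls k\ls n$. There is $J\subseteq\{1,\ldots,m\}$ with $|J|\ls n+k$ such that
\begin{equation}\label{eq:zonotope}\sum_{i=1}^m|\langle x,w_i\rangle|\ls\frac{20mn}{k^2}\sum_{i\in J}|\langle x,w_i\rangle|\qquad(x\in\R^n).\end{equation}
\end{proposition}

\begin{proof}We may assume that $m>n+k$. Set $r=k^2/(20mn)$ and $I_i=[-w_i,w_i]$. For $J\subseteq\{1,\ldots,m\}$ define
\begin{equation}Z_J=\sum_{i\in J}I_i,\qquad Z=\sum_{i=1}^mI_i,\qquad W_J=Z_J\ominus rZ.\end{equation}
The set $W_J$ is convex and symmetric. If it is non-empty, then it contains the origin, so $rZ\subseteq Z_J$. Comparing support functions then gives \eqref{eq:zonotope}. Hence it suffices to find $J$ with $|J|=n+k$ and $|W_J|>0$.

If $|W_J|>0$, put
\begin{equation}p_i(J)=\int|\langle w_i,u\rangle|\,dS_{W_J}(u),\qquad 1\ls i\ls m.\end{equation}
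If $|W_J|=0$, put $p_i(J)=0$. In both cases let $p(J)=\sum_{i=1}^mp_i(J)$. We claim that
\begin{align}
\sum_{i\in J}p_i(J)&=n|W_J|+rp(J),\label{eq:a}\\
|W_{J\cup\{i\}}|&\gr|W_J|+p_i(J)\qquad(i\notin J),\label{eq:b}\\
|W_{J\setminus\{i\}}|&\gr|W_J|-p_i(J)\qquad(i\in J).\label{eq:c}
\end{align}
All three relations are trivial when $|W_J|=0$, so assume that $|W_J|>0$. Then $W_J$ is the intersection of the half-spaces
\begin{equation*}\{x:\langle x,u\rangle\ls h_{Z_J}(u)-rh_Z(u)\},\end{equation*}
where $u$ runs over the outer facet normals of $Z_J$. Each facet of $W_J$ lies in the boundary of one of them. Therefore $h_{W_J}=h_{Z_J}-rh_Z$ on the support of $S_{W_J}$, and \eqref{eq:a} follows from \eqref{eq:cauchy}. The inequalities \eqref{eq:b} and \eqref{eq:c} follow from \eqref{eq:segments} and the inclusions
\begin{equation*}W_J+I_i\subseteq W_{J\cup\{i\}},\qquad W_J\ominus I_i\subseteq W_{J\setminus\{i\}}.\end{equation*}
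For the second inclusion, cancel $I_i$ in $x+rZ+I_i\subseteq Z_{J\setminus\{i\}}+I_i$.

Next we sum over all subsets of a given size. Let
\begin{equation}A_s=\sum_{|J|=s}|W_J|,\qquad B_s=\sum_{|J|=s}p(J),\end{equation}
and let $s<m$. Summing \eqref{eq:c} over $|J|=s+1$ and $i\in J$, and using \eqref{eq:a}, we get
\begin{equation}\label{eq:delete}(m-s)A_s\gr(s+1-n)A_{s+1}-rB_{s+1}.\end{equation}
Summing \eqref{eq:b} over $|J|=s$ and $i\notin J$, and using \eqref{eq:a} again, we get
\begin{equation}\label{eq:insert}(s+1)A_{s+1}\gr(m-s)A_s+(1-r)B_s-nA_s.\end{equation}

We show by downward induction that
\begin{equation}\label{eq:induction}A_s>0\quad\hbox{and}\quad rB_s\ls\frac k2A_s\qquad\hbox{for }n+k\ls s\ls m.\end{equation}
For $s=m$ the only body is $Z\ominus rZ=(1-r)Z$, and \eqref{eq:a} gives $(1-r)B_m=nA_m$. Since $r\ls k/(20n)$, this proves \eqref{eq:induction} for $s=m$.

Assume \eqref{eq:induction} for $s+1$, where $s\gr n+k$. Since $s+1-n\gr k$, inequality \eqref{eq:delete} yields
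\begin{equation}mA_s\gr\frac{s+1-n}{2}A_{s+1}>0.\end{equation}
Also $\frac{s+1}{s+1-n}\ls1+\frac nk\ls\frac{2n}k$. Hence \eqref{eq:insert} gives
\begin{equation}(1-r)B_s\ls(s+1)A_{s+1}+nA_s\ls\Big(\frac{4mn}k+n\Big)A_s\ls\frac{5mn}kA_s.\end{equation}
As $r\ls1/2$, we obtain $rB_s\ls 10r\frac{mn}kA_s=\frac k2A_s$. This completes the induction. In particular $A_{n+k}>0$, as required.\end{proof}

\section{Approximation by convex bodies with few facets}

We first prove a discrete form of Theorem \ref{th:master}. It says that upper bounds at $2n+k$ points control the $L_1$ norm on an $n$-dimensional space of functions with mean zero.

\begin{proposition}\label{prop:onesided}Let $v_1,\ldots,v_M$ be non-zero vectors that span $\R^n$. Let $c_1,\ldots,c_M>0$ satisfy $\sum c_i=1$ and $\sum c_iv_i=0$. For every $1\ls k\ls n$ there is $L\subseteq\{1,\ldots,M\}$ with $|L|\ls2n+k$ such that every $x$ with $\langle x,v_i\rangle\ls1$ for all $i\in L$ satisfies
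\begin{equation}\sum_{i=1}^Mc_i|\langle x,v_i\rangle|\ls C(n/k)^2.\end{equation}
\end{proposition}

\begin{proof}Apply Theorem \ref{th:RR} to the vectors $z_i=c_i(v_i,1)$, and set $b_i=d_ic_i$. At most $C_0n$ of the $b_i$ are non-zero. Taking $y=(0,1)$ gives $\sum b_i\ls3/2$, and taking $y=(x,0)$ gives
\begin{equation}\label{eq:twosided}\frac12\sum_ic_i|\langle x,v_i\rangle|\ls\sum_ib_i|\langle x,v_i\rangle|\ls\frac32\sum_ic_i|\langle x,v_i\rangle|.\end{equation}
In particular the non-zero vectors $b_iv_i$ span $\R^n$. By Proposition \ref{prop:zonotope} there is $J$ with $|J|\ls n+k$ and
\begin{equation}\label{eq:frame}\sum_ic_i|\langle x,v_i\rangle|\ls40C_0(n/k)^2\sum_{i\in J}b_i|\langle x,v_i\rangle|\qquad(x\in\R^n).\end{equation}

Let $w=\sum_{i\in J}b_iv_i$ and $K=\conv\{v_1,\ldots,v_M\}$. The origin is an interior point of $K$. By \eqref{eq:twosided} and the condition $\sum c_iv_i=0$, for every $x$ we have
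\begin{equation}\langle x,-w\rangle\ls\frac32\sum_ic_i|\langle x,v_i\rangle|=3\sum_ic_i\langle x,v_i\rangle_+\ls3h_K(x).\end{equation}
Thus $-w\in3K$. If $w\neq0$, the ray through $-w$ meets a facet of $K$, and we apply Carath\'eodory's theorem in that facet. In either case we can write
\begin{equation}-w=\sum_{i\in J'}\rho_iv_i,\qquad |J'|\ls n,\quad\rho_i\gr0,\quad\sum_{i\in J'}\rho_i\ls3.\end{equation}
Set $L=J\cup J'$. If $\langle x,v_i\rangle\ls1$ for all $i\in L$, then
\begin{equation}\sum_{i\in J}b_i|\langle x,v_i\rangle|=2\sum_{i\in J}b_i\langle x,v_i\rangle_++\sum_{i\in J'}\rho_i\langle x,v_i\rangle\ls3+3.\end{equation}
Together with \eqref{eq:frame}, this proves the proposition.\end{proof}

\begin{proof}[Proof of Theorem \ref{th:master}]Since $\mu$ has barycenter at the origin, both sides of the assertion are invariant under translations of the family. So we may assume that $0\in{\rm int}(P)$.

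The body $P^{\circ}$ is the closed convex hull of $\bigcup_iP_i^{\circ}$. Hence there are finitely many non-zero points $v_1,\ldots,v_M$ in this union whose convex hull $K$ contains $\frac12P^{\circ}$. Each half-space $\{x:\langle x,v_i\rangle\ls1\}$ contains a member of $\mathcal P$, and the gauge of $K$ satisfies $\|\theta\|_K\ls2h_P(\theta)$.

Triangulate the boundary of $K$ using its vertices. This gives continuous functions $a_i:\R^n\to[0,\infty)$ with
\begin{equation}\theta=\sum_ia_i(\theta)v_i,\qquad\sum_ia_i(\theta)=\|\theta\|_K.\end{equation}
Put $\alpha_i=\int a_i\,d\mu$ and $T=\sum_i\alpha_i$. Then
\begin{equation}\label{eq:weights}\sum_i\alpha_iv_i=0,\qquad T\ls2\int h_P\,d\mu,\qquad\int|\langle x,\theta\rangle|\,d\mu(\theta)\ls\sum_i\alpha_i|\langle x,v_i\rangle|.\end{equation}
If $T=0$ there is nothing to prove. Otherwise, since $0\in{\rm int}(K)$, we can choose $\beta_i>0$ with $\sum\beta_iv_i=0$ and $\sum\beta_i=T$.

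Apply Proposition \ref{prop:onesided} with $c_i=(\alpha_i+\beta_i)/(2T)$. For each $i\in L$ choose a member of $\mathcal P$ contained in $\{x:\langle x,v_i\rangle\ls1\}$, and let $P'$ be the intersection of these members. By \eqref{eq:weights}, every $x\in P'$ satisfies
\begin{equation}\int|\langle x,\theta\rangle|\,d\mu(\theta)\ls2T\sum_ic_i|\langle x,v_i\rangle|\ls4C(n/k)^2\int h_P\,d\mu.\end{equation}
The triangle inequality completes the proof.\end{proof}

\section{Diameter in a normed space}

\begin{proof}[Proof of Theorem \ref{th:norms} {\rm (i)}]Let $\mu$ be an even probability measure on $B_{X^*}$ that satisfies \eqref{eq:pietsch}. For $\theta\in B_{X^*}$ we have $h_P(\theta)+h_P(-\theta)\ls\diam_X(P)$, and so $\int h_P\,d\mu\ls\frac12\diam_X(P)$. If $P'$ is the selection given by Theorem \ref{th:master}, then for all $x,y\in P'$,
\begin{equation*}\|x-y\|\ls\pi_1(X)\int|\langle x-y,\theta\rangle|\,d\mu(\theta)\ls C(n/k)^2\pi_1(X)\diam_X(P).\qedhere\end{equation*}
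\end{proof}

For the lower bound we need $\pi_1(X)$ to be attained, up to a constant, on at most $n/2$ vectors. Szarek \cite{Sz} showed that $O(n\log n)$ vectors suffice. Theorem \ref{th:RR} removes the logarithm.

\begin{lemma}\label{lem:few}Let $n\gr2$ and $m=\lfloor n/2\rfloor$. There are linearly independent $x_1,\ldots,x_m\in X$ with
\begin{equation}\max_{\varepsilon_i=\pm1}\Big\|\sum_{i=1}^m\varepsilon_ix_i\Big\|\ls1\qquad\hbox{and}\qquad\sum_{i=1}^m\|x_i\|\gr c\,\pi_1(X).\end{equation}
\end{lemma}

\begin{proof}Choose $y_1,\ldots,y_M$ with $\sum\|y_i\|\gr\frac12\pi_1(X)$ and $\max\|\sum\varepsilon_iy_i\|\ls1$. The second condition means that $\sum|\langle y_i,\theta\rangle|\ls1$ on $B_{X^*}$. Apply Theorem \ref{th:RR} to the vectors $(y_i,\|y_i\|)$. We obtain weights $d_i$, at most $C_0n$ of them non-zero, such that
\begin{equation}\sum_id_i\|y_i\|\gr\frac14\pi_1(X)\qquad\hbox{and}\qquad\sum_id_i|\langle y_i,\theta\rangle|\ls\frac32\quad(\theta\in B_{X^*}).\end{equation}
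Keep the $m$ longest of the vectors $\frac12d_iy_i$, adding zero vectors if necessary. Their signed sums have norm at most $3/4$. Their norms add up to at least $\frac18\min\{1,m/(C_0n)\}\,\pi_1(X)$. A small perturbation makes them linearly independent.\end{proof}

The example below ties each direction $x_i$ to the facets of a simplex in a complementary subspace. A selection that uses few of these facets for some $i$ contains a long segment parallel to $x_i$.

\begin{proof}[Proof of Theorem \ref{th:norms} {\rm (ii)}]Let $x_1,\ldots,x_m$ be as in Lemma \ref{lem:few}. Let $F$ be a complement of their span, and put $d=\dim F\gr n/2$. Choose a $d$-dimensional simplex $\Delta\subseteq F\cap B_X$ with barycenter at the origin, and write
\begin{equation}\Delta=\{z\in F:\phi_l(z)\ls1,\ l=0,\ldots,d\}\end{equation}
with linear functionals $\phi_l$. Then $\sum_l\phi_l=0$, and the map $z\mapsto(\phi_0(z),\ldots,\phi_d(z))$ sends $F$ onto the hyperplane of vectors with zero sum.

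Every point of $X$ has a unique expression $\sum_ia_ix_i+z$ with $z\in F$. Let $\mathcal P$ consist of the half-spaces
\begin{equation}H_{i,l,\varepsilon}=\{\varepsilon a_i+\phi_l(z)\ls1\},\qquad1\ls i\ls m,\quad0\ls l\ls d,\quad\varepsilon=\pm1.\end{equation}
Their intersection $P$ has the origin in its interior. Averaging the inequalities over $l$ shows that $|a_i|\ls1$ on $P$, and averaging over $\varepsilon$ shows that $z\in\Delta$ on $P$. Hence $P\subseteq2B_X$ and $\diam_X(P)\ls4$.

Let $P'$ be a selection of size $N$. Let $\Lambda_i$ be the set of those $l$ for which $H_{i,l,1}$ or $H_{i,l,-1}$ was selected. Since $\sum_i|\Lambda_i|\ls N$, there is an index $i$ with
\begin{equation}\label{eq:pigeon}|\Lambda_i|\ls\frac{N\|x_i\|}{\|x_1\|+\cdots+\|x_m\|}.\end{equation}
If $\Lambda_i=\emptyset$, then $P'$ contains the line $\R x_i$. Otherwise set $t=(d+1)/|\Lambda_i|$, and choose $z\in F$ with
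\begin{equation}\phi_l(z)=1-t\quad(l\in\Lambda_i),\qquad\phi_l(z)=1\quad(l\notin\Lambda_i).\end{equation}
This is possible because the prescribed values add up to zero.

Both points $z\pm tx_i$ belong to $P'$. Indeed, a selected half-space with first index $i$ has $l\in\Lambda_i$, and there $\pm t+\phi_l(z)\ls1$. Any other selected half-space only requires $\phi_l(z)\ls1$. By \eqref{eq:pigeon} and Lemma \ref{lem:few},
\begin{equation*}\diam_X(P')\gr2t\|x_i\|\gr\frac nN\sum_{q=1}^m\|x_q\|\gr\frac{cn}{4N}\,\pi_1(X)\diam_X(P).\qedhere\end{equation*}
\end{proof}

Formula \eqref{eq:lp} follows from the values of $\pi_1(\ell_p^n)$. For the maximum norm we can also determine the dependence on $N$.

\begin{corollary}If $3n\ls N\ls n^2$, then $h(\ell_\infty^n,N)\simeq n^2/N$.\end{corollary}

\begin{proof}The lower bound is Theorem \ref{th:norms} (ii). For the upper bound, split the coordinates into $\lfloor N/(3n)\rfloor$ blocks, each of size at most $12n^2/N$. For each block $J$ apply Theorem \ref{th:master} with $k=n$ and $\mu=\sum_{i\in J}(\delta_{e_i}+\delta_{-e_i})$. On the resulting selection, each coordinate in $J$ varies by at most $C|J|\diam_{\infty}(P)$. The intersection of all these selections has size at most $N$.\end{proof}

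\section{Quermassintegrals}

We will apply Theorem \ref{th:master} to the Gaussian measure conditioned on a set of directions in which $P$ is thin. The next lemma shows that such a set can be chosen large enough. Let $G$ be a $j\times n$ matrix with independent standard Gaussian entries. For a symmetric convex body $D\subset\R^n$ put
\begin{equation}m_j=\E\,\vol_j(GD)\quad(1\ls j\ls n),\qquad m_0=1.\end{equation}

\begin{lemma}\label{lem:level}For every $1\ls j\ls n$ there is $t>0$ such that
\begin{equation}\gamma_n(h_D\ls t)\gr(ct)^j\,\frac{\omega_j}{m_j}.\end{equation}
\end{lemma}

\begin{proof}Write $\psi(t)=\gamma_n(h_D\ls t)$ and $K=GD$. Almost surely $K$ is a symmetric convex body in $\R^j$. Let $r$ be its inradius. For a unit vector $y\in\R^j$ we have $h_K(y)=h_D(G^{\top}y)$, and $G^{\top}y$ has law $\gamma_n$. Therefore
\begin{equation}\label{eq:psi}\psi(t)=\E\,\sigma(h_K\ls t).\end{equation}

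\smallskip\noindent{\it Step 1: an estimate for fixed $K$.} Integration in polar coordinates gives, for $s>0$,
\begin{equation}\label{eq:polar}j\int_s^{\infty}\sigma(h_K\ls t)\,\frac{dt}{t^{j+1}}=\int\min\{h_K^{-j},s^{-j}\}\,d\sigma=\frac{|K^{\circ}\cap s^{-1}B_2^j|}{\omega_j}.\end{equation}
For $s=r$ the right-hand side equals $|K^{\circ}|/\omega_j$. Choose a unit vector $u$ with $h_K(u)=r$, so that $\pm u/r\in K^{\circ}$. Let $V=\vol_{j-1}(K^{\circ}\cap u^{\perp})$. Convexity gives $|K^{\circ}|\gr2V/(jr)$. The central section is the largest among the sections parallel to it, so $|K^{\circ}\cap s^{-1}B_2^j|\ls2V/s$. Thus for $s=2jr$ the right-hand side of \eqref{eq:polar} is at most $|K^{\circ}|/(2\omega_j)$. Subtracting and using \eqref{eq:BM}, we get
\begin{equation}\label{eq:window}j\int_r^{2jr}\sigma(h_K\ls t)\,\frac{dt}{t^{j+1}}\gr\frac{|K^{\circ}|}{2\omega_j}\gr\frac{c^j\omega_j}{2|K|}.\end{equation}

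\smallskip\noindent{\it Step 2: the range of $r$.} Let $V_i=\vol_{j-1}(K|e_i^{\perp})$. This is the volume of the image of $D$ under the matrix obtained from $G$ by deleting row $i$, so $\E V_i=m_{j-1}$. We have
\begin{equation}\label{eq:inradius}\frac{|K|}{2(V_1+\cdots+V_j)}\ls r\ls\frac{j|K|}{2V_1}.\end{equation}
Indeed, all chords of $K$ parallel to $u$ have length at most $2r$, and $\vol_{j-1}(K|u^{\perp})\ls\sum_iV_i$ by \eqref{eq:cauchy}. This gives the first inequality. For the second, the Steiner symmetral of $K$ in direction $e_1$ contains $K|e_1^{\perp}$ and $\pm re_1$.

The volume $|GD|$ is a seminorm in each row of $G$. To see this, integrate the lengths of the chords of $GD$ in the corresponding coordinate direction; each length is a seminorm in that row. Let $M_i$ be the conditional expectation of $|GD|$ given the first $i$ rows. For fixed earlier rows, $M_i$ is a seminorm in row $i$ with mean $M_{i-1}$. By \eqref{eq:logconcave} there is $c_1\in(0,1)$ such that, with $\delta=c_1/j$,
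\begin{equation}{\mathbb P}(M_i\ls\delta M_{i-1})\ls\frac1{10j}\qquad(1\ls i\ls j).\end{equation}
Hence $|K|\gr\delta^jm_j$ with probability at least $9/10$. In the same way, $V_1\gr\delta^jm_{j-1}$ with probability at least $9/10$. By Markov's inequality, each of the bounds $|K|\ls10m_j$ and $\sum_iV_i\ls10jm_{j-1}$ also holds with probability at least $9/10$.

So all four bounds hold on an event of probability at least $3/5$. On this event, \eqref{eq:inradius} gives
\begin{equation}[r,2jr]\subseteq[a,b],\qquad\hbox{where}\quad a=\frac{\delta^jm_j}{20jm_{j-1}},\quad b=\frac{10j^2m_j}{\delta^jm_{j-1}}.\end{equation}

\smallskip\noindent{\it Step 3: averaging.} By \eqref{eq:psi}, \eqref{eq:window} and Step 2,
\begin{equation}j\log(b/a)\,\max_{a\ls t\ls b}\frac{\psi(t)}{t^j}\gr j\int_a^b\psi(t)\,\frac{dt}{t^{j+1}}\gr\frac35\cdot\frac{c^j\omega_j}{20m_j}.\end{equation}
Since $b/a=200j^3\delta^{-2j}$, we have $j\log(b/a)\ls C^j$. The lemma follows.\end{proof}

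\begin{proof}[Proof of Theorem \ref{th:quermass}]We may assume that $0\in P$. Let $D=P-P$, take $t$ from Lemma \ref{lem:level}, and let $\mu$ be $\gamma_n$ conditioned on the symmetric convex set $A=\{h_D\ls t\}$. The measure $\mu$ is even and log-concave, and
\begin{equation}\int h_P\,d\mu=\frac12\int h_D\,d\mu\ls\frac t2.\end{equation}
Let $\Sigma$ be its covariance matrix, with eigenvalues $0<\lambda_1\ls\cdots\ls\lambda_n$. By \eqref{eq:logconcave},
\begin{equation*}\langle\Sigma x,x\rangle^{1/2}\ls C\int|\langle x,\theta\rangle|\,d\mu(\theta).\end{equation*}
Theorem \ref{th:master} therefore gives a selection $P'$ of size $2n+k$ with
\begin{equation}P'\subseteq\mathcal E:=C_1(n/k)^2\,t\,\Sigma^{-1/2}B_2^n.\end{equation}

The relative entropy of $\mu$ with respect to $\gamma_n$ equals $\log(1/\gamma_n(A))$. Among measures with a given covariance, the Gaussian has the largest entropy. Consequently
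\begin{equation}2\log\frac1{\gamma_n(A)}\gr\sum_{i=1}^n(\lambda_i-1-\log\lambda_i)\gr-j-\sum_{i=1}^j\log\lambda_i,\end{equation}
where we used that every term of the first sum is non-negative. Thus $(\lambda_1\cdots\lambda_j)^{-1/2}\ls e^{j/2}/\gamma_n(A)$.

The volume of a $j$-dimensional projection of an ellipsoid is at most $\omega_j$ times the product of its $j$ largest semiaxes. By Lemma \ref{lem:level},
\begin{equation}\label{eq:projection}\max_{F\in G_{n,j}}\vol_j(\mathcal E|F)\ls\omega_j\big(C_1(n/k)^2t\big)^j\frac{e^{j/2}}{\gamma_n(A)}\ls\big(C_2(n/k)^2\big)^jm_j.\end{equation}

It remains to estimate $m_j$. The row space of $G$ is uniformly distributed in $G_{n,j}$ and is independent of $GG^{\top}$. Moreover $\E\det(GG^{\top})=n!/(n-j)!\ls n^j$. Applying the Rogers--Shephard inequality to each projection of $P$, we obtain
\begin{equation}m_j=\E\big(\det(GG^{\top})^{1/2}\big)\,Q_j(D)\ls(4\sqrt n)^jQ_j(P).\end{equation}
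Inserting this into \eqref{eq:projection} proves the theorem.\end{proof}

\begin{remark}\label{rem:sharp}\rm Let $\mathcal P$ be the family of all supporting half-spaces of $B_2^n$, and let $P'$ be a bounded selection of size $N\ls\alpha n$. Then $P'$ contains the intersection of at most $N$ symmetric strips of width $2$. By the estimate of Ball and Pajor \cite{BP}, $|P'|^{1/n}\gr c/\sqrt{\log(1+\alpha)}$. Aleksandrov's inequalities now give, for every $1\ls j\ls n$,
\begin{equation}\left(\frac{Q_j(P')}{Q_j(B_2^n)}\right)^{1/j}\gr\left(\frac{|P'|}{\omega_n}\right)^{1/n}\gr\frac{c\sqrt n}{\sqrt{\log(1+\alpha)}}.\end{equation}
So for selections of size $O(n)$ the loss in Theorem \ref{th:quermass} has the optimal order.\end{remark}

\footnotesize
\noindent {\bf Keywords:} Helly's theorem, diameter, absolutely summing norms, zonotopes, quermassintegrals.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A35; Secondary 52A23, 52A39, 46B07, 47B10.

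\end{document}
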